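# Grand Littlewood–Paley characterizations of Hajłasz–Sobolev spaces for all $0<p<\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koskela, Yang and Zhou characterized the Hajłasz–Sobolev space $\dot M^{s,p}(\mathbb R^n)$ by a grand Littlewood–Paley function when $p>n/(n+s)$. We extend this characterization to all $p>0$. At $p=n/(n+s)$ it suffices to use compactly supported test functions that vanish at one well-chosen point. This endpoint result also holds on RD-spaces. For $p<n/(n+s)$, the space $\dot M^{s,p}$ consists exactly of the almost-everywhere values of the distributions in the grand space. On RD-spaces we give a necessary and sufficient condition on the measure for this description.

## 1. Introduction

### 1.1 Setting

Throughout, $0<s\le1$ and scalars are real. The triple $(X,d,\mu)$ is an unbounded *RD-space*. This means that $\mu$ is a Borel regular measure on a metric space, $V(x,r):=\mu(B(x,r))\in(0,\infty)$, and for some $0<\kappa\le Q$,
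$$c\lambda^\kappa V(x,r)\le V(x,\lambda r)\le C\lambda^QV(x,r)\qquad(x\in X,\ r>0,\ \lambda\ge1).$$
We call any such $Q$ *admissible* and write $Q_\mu$ for the infimum of the admissible exponents. Balls $B$ are open and come with a centre $x_B$ and a radius $r_B$.

A *gradient* of a measurable function $u$ is a measurable $g\ge0$ such that
$$|u(x)-u(y)|\le d(x,y)^s\,(g(x)+g(y))$$
for all $x,y$ outside a null set. Put $\|u\|_{s,p}=\inf_g\|g\|_p$ and $\dot M^{s,p}=\{u:\|u\|_{s,p}<\infty\}$; see [H].

We use the two settings of [KYZ1]. Each provides a class $\mathcal A(x,t)$ of mean-zero test functions for $x\in X$ and dyadic $t$, that is, $t\in2^{\mathbb Z}$.

**(E)** Here $X=\mathbb R^n$, $Q=n$, and distributions are tempered. Fix an integer $L\ge1$ and $m>n+1$. The class $\mathcal A(x,t)$ consists of the functions $\phi_t(x-\cdot)$, where $\phi_t=t^{-n}\phi(\cdot/t)$ and
$$\phi\in\mathcal S,\qquad \int\phi=0,\qquad |\partial^\alpha\phi(y)|\le(1+|y|)^{-m}\quad(|\alpha|\le L).$$
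This is the class $\mathcal A^{L-1}_{0,m}$ of [KYZ1].

**(M)** Here $X$ is general. Put $D(y)=\frac1{V(x,t)+V(x,d(x,y))}\big(\frac t{t+d(x,y)}\big)^2$. The class $\mathcal A(x,t)$ consists of the mean-zero $\phi$ with $|\phi|\le D$ and
$$|\phi(y)-\phi(y')|\le\frac{d(y,y')}{t+d(x,y)}D(y)\qquad\text{whenever } d(y,y')\le\tfrac12(t+d(x,y)).$$
These two bounds, without the mean-zero condition, define the unit ball of a Banach space $\mathcal G(1,2)$. Up to equivalence of norms it does not depend on $(x,t)$ [HMY]. Distributions are the elements of its dual.

In both settings, the *grand Littlewood–Paley function* and the *grand space* are
$$Gf(x)=\sup_{t\in2^{\mathbb Z}}t^{-s}\sup_{\phi\in\mathcal A(x,t)}|\langle f,\phi\rangle|,\qquad \mathcal A\dot F^s_{p,\infty}=\{f:\|Gf\|_p<\infty\}.$$
If a nonnegative function is not known to be measurable, its $L^p$ quasi-norm means the infimum over its measurable majorants.

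### 1.2 Known results

**Theorem KYZ** ([KYZ1, Theorems 1.1 and 1.3]). *If $Q$ is admissible and $Q/(Q+s)<p<\infty$, then $\dot M^{s,p}=\mathcal A\dot F^s_{p,\infty}$ with equivalent quasi-norms. In particular, each $u\in\dot M^{s,p}$ is locally integrable, defines a distribution, and satisfies $\|Gu\|_p\lesssim\|u\|_{s,p}$.*

We use only the last sentence.

Let $\dot H^{1,p}=\{f:\nabla f\in H^p(\mathbb R^n)\}$. Koskela and Saksman [KS] had proved that $\dot M^{1,p}=\dot H^{1,p}$ for $n/(n+1)<p\le1$. At the end of their Section 2 they asked for the right analogue when $p\le n/(n+1)$.

Theorem KYZ was later extended to the Besov and Triebel–Lizorkin scales [KYZ2] and, with restrictions on $s$, to spaces of homogeneous type [AWYY]. Both extensions keep the condition $p>Q/(Q+s)$.

For smaller $p$, Gogatishvili, Koskela and Zhou [GKZ, Theorem 3.1] characterize $\dot M^{s,p}$ by $L^\sigma$ oscillations with $\sigma<Qp/(Q-sp)$. When $p\le Q/(Q+s)$ this forces $\sigma<1$, and such an oscillation does not bound the integrals $\int u\phi$. Definitions by differences and by Fourier analysis are known to behave differently at the critical exponent [SV]. To my knowledge, no grand Littlewood–Paley characterization was known for any $p\le n/(n+s)$, even on $\mathbb R^n$.

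### 1.3 New results

Define the *pinned* grand function by
$$G^\bullet f(x)=\sup_{t\in2^{\mathbb Z}}t^{-s}\,\inf_{z\in X}\ \sup\big\{|\langle f,\phi\rangle|:\phi\in\mathcal A(x,t),\ \phi=0\text{ outside }B(x,t),\ \phi(z)=0\big\}.$$
It is defined for distributions and for locally integrable functions, and $G^\bullet f\le Gf$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Put
$$\chi_B=\chi\big(d(\cdot,x_B)/r_B\big),\qquad \psi_B=\chi_B\Big/\int\chi_B\,d\mu .$$
We say that $f$ has the *value* $Tf(x)\in\mathbb R$ at $x$ if $\langle f,\psi_{B_i}\rangle\to Tf(x)$ whenever $r_{B_i}\to0$ and $d(x,x_{B_i})/r_{B_i}$ stays bounded. A locally integrable $f$ has $Tf=f$ at its Lebesgue points. A Dirac mass has $Tf=0$ almost everywhere.

**Theorem A.** *In setting (E), let $0<p<\infty$ and $p_c=n/(n+s)$, and assume*
$$\gamma:=\min\{m,\ n+s+L\}>n/p.\tag{1}$$
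*Then for every measurable $u$,*
$$\|u\|_{s,p}\approx\inf\{\|G^\bullet f\|_p:\ f\in\mathcal S',\ Tf=u\text{ a.e.}\}.$$

*(i) One may dispense with the infimum and take $f=u\in L^1_{\rm loc}$ if and only if $p\ge p_c$.*

*(ii) One may replace $G^\bullet$ by $G$ if and only if $p\ne p_c$. In that case*
$$\|u\|_{s,p}\approx\inf\{\|Gf\|_p:\ f\text{ a distribution},\ Tf=u\text{ a.e.}\}.\tag{2}$$

Both simplifications are available exactly in the range of Theorem KYZ. Condition (1) is automatic for $p\ge p_c$. If it fails, the grand space contains only constants (Section 5.3).

**Theorem B (the endpoint).** *In either setting, let $Q$ be admissible and $Q/(Q+s)\le p<\infty$. Then $u\in\dot M^{s,p}$ if and only if $u$ is integrable on balls and $\|G^\bullet u\|_p<\infty$. Moreover $\|u\|_{s,p}\approx\|G^\bullet u\|_p$.*

For a ball $B$ put
$$w(B)=\mu(B)^{1-p}\,r_B^{-sp}.$$
Call $B'$ a *$K$-neighbour* of $B$ if $d(x_B,x_{B'})\le Kr_B$ and $r_B/K\le r_{B'}\le Kr_B$.

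**Theorem C (exact criteria).** *In setting (M), let $0<p<1$.*

*(a) The inequality $\|Gu\|_p\lesssim\|u\|_{s,p}$ holds for all boundedly supported Lipschitz $u$ if and only if $p>Q_\mu/(Q_\mu+s)$.*

*(b) Formula (2) holds for all measurable $u$ if and only if $p>Q_\mu/(Q_\mu+s+1)$ and*

> **(S)** *there is $K$ such that every ball $B$ has a $K$-neighbour $B'$ with $w(B')\le\frac12w(B)$.*

For example, if $V(x,r)\approx r^Q$, then $w(B)\approx r_B^{Q-(Q+s)p}$. So (2) holds exactly when $p>Q/(Q+s+1)$ and $p\ne Q/(Q+s)$. Theorem B covers the exponent $Q/(Q+s)$.

**Corollary D.** *On $\mathbb R^n$, for $0<p<n/(n+s)$,*
$$\dot M^{1,p}=T(\dot H^{1,p})\quad(s=1),\qquad \dot M^{s,p}=T(\dot F^s_{p,\infty})\quad(s<1),$$
*and $\|\cdot\|_{s,p}$ is equivalent to the quotient quasi-norm. Both identities fail at $p=n/(n+s)$.*

Here elements of $\dot F^s_{p,\infty}$ are realized as the sums of their Littlewood–Paley series, plus constants.

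A model of order zero for Corollary D is Aleksandrov's theorem that $L^p=H^p+\overline{H^p}$ on the circle for $p<1$ [A]. The disappearance of Dirac masses in $L^p$-limits is familiar from trace theory [J].

## 2. Preliminaries

Sections 2 and 3 apply to both settings.

We say that a test function $\psi$ is *adapted* to $(x,t)$, with constant $\Lambda$, if it vanishes outside $B(x,\Lambda t)$ and
$$\|\psi\|_\infty+t\operatorname{Lip}\psi\le\Lambda/V(x,t).\tag{3}$$
In (E) we also require $\|\partial^\alpha\psi\|_\infty\le\Lambda t^{-n-|\alpha|}$ for $|\alpha|\le L$. The definitions and doubling give the following facts.

- Every $\phi\in\mathcal A(x,t)$ satisfies (3) with a fixed $\Lambda$.
- For dyadic $t$, a mean-zero function adapted to $(x,t)$ lies in $C_\Lambda\mathcal A(x,t)$.
- The function $\psi_B$ is adapted to $(x,t)$ if $r_B\approx t$ and $d(x,x_B)\lesssim t$.

The first lemma is the telescoping argument of [KS, KYZ1].

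**Lemma 2.1.** *If $Gf(x)<\infty$, then $Tf(x)$ exists, and every $\psi$ adapted to $(x,t)$ satisfies*
$$\Big|\langle f,\psi\rangle-Tf(x)\int\psi\,d\mu\Big|\le C_\Lambda t^sGf(x).\tag{4}$$
*If also $Gf(y)<\infty$, then*
$$|Tf(x)-Tf(y)|\lesssim d(x,y)^s(Gf(x)+Gf(y)).\tag{5}$$
*In particular $\|Tf\|_{s,p}\lesssim\|Gf\|_p$ for all $p>0$.*

*Proof.* For dyadic $t$ put $a_t=\langle f,\psi_{B(x,t)}\rangle$. Then $|a_t-a_{t/2}|\lesssim t^sGf(x)$. Hence $a_t$ has a limit $a$ as $t\to0$, and $|a_t-a|\lesssim t^sGf(x)$.

In (4) we may assume that $t$ is dyadic. The function $\psi-(\int\psi)\psi_{B(x,t)}$ is adapted and has mean zero. This gives (4) with $a$ in place of $Tf(x)$. Taking $\psi=\psi_{B_i}$ shows that $Tf(x)=a$.

For (5), apply (4) to $\psi_{B(x,d(x,y))}$ at both $x$ and $y$. Finally, if $h\in L^p$ majorizes $Gf$, then $Tf$ is continuous on each set $\{h\le N\}$ by (5), so it is measurable. ∎

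**Lemma 2.2.** *Let $p\le1$ and $\sum_j\|Gf_j\|_p^p<\infty$. There is a distribution $f$ with $\|Gf\|_p^p\le\sum_j\|Gf_j\|_p^p$ such that, for $x,y$ outside a null set,*
$$Tf(x)-Tf(y)=\sum_j\big(Tf_j(x)-Tf_j(y)\big).$$

*Proof.* The sum $\sum_jGf_j$ is finite almost everywhere. Let $x_0$ be a point where it is finite, and fix a ball $B$. Set
$$\langle f,\phi\rangle=\sum_j\Big\langle f_j,\ \phi-\psi_B\int\phi\,d\mu\Big\rangle .$$
Every mean-zero test function $\phi$ lies in $N(\phi)\mathcal A(x_0,1)$, where $N$ is a continuous norm on the test space. So $f$ is a distribution. For each $k\ge0$ we have $G(f-\sum_{j\le k}f_j)\le\sum_{j>k}Gf_j$. The case $k=0$ gives the norm bound. Letting $k\to\infty$ and using (5) gives the identity. ∎

An *atom of size $\lambda$ on $B$* is a function $b$ that vanishes outside $B$ and satisfies
$$|b|\le\lambda r_B^s,\qquad |b(x)-b(y)|\le\lambda d(x,y)^s\quad(x,y\in X).$$
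No cancellation is required. Such an atom has the gradient $\lambda1_B$. With $M=\lambda r_B^s\mu(B)$ we have
$$\|b\|_1\le M,\qquad M^pw(B)=\lambda^p\mu(B).\tag{6}$$
The function $\psi_B$ is an atom of size $Cr_B^{-s}/\mu(B)$, so
$$\|\psi_B\|_{s,p}^p\lesssim w(B).\tag{7}$$

The next lemma uses the standard Lipschitz truncation method. Compare [BD] and [GMT] for $s=1$.

**Lemma 2.3.** *For $u\in\dot M^{s,p}$ there are atoms $b_j$ of size $\lambda_j$ on balls $B_j$ such that $\sum_j\lambda_j^p\mu(B_j)\lesssim\|u\|_{s,p}^p$ and*
$$u(x)-u(y)=\sum_j(b_j(x)-b_j(y)),$$
*with absolute convergence, for $x,y$ outside a null set.*

*Proof.* If $\|u\|_{s,p}=0$, then $u$ is constant a.e. Otherwise take a gradient $g$ with $\|g\|_p\le2\|u\|_{s,p}$, and set $g=\infty$ on the exceptional set. By outer regularity there are open sets $U_k\supset\{g>2^k\}$, $k\in\mathbb Z$, with $\sum_k2^{kp}\mu(U_k)\lesssim\|g\|_p^p$. The decreasing sets $\Omega_k=\bigcup_{i\ge k}U_i$ satisfy the same bound.

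The set $F_k=X\setminus\Omega_k$ is nonempty because $\mu(X)=\infty$. On $F_k$ the function $u$ is $s$-Hölder with constant $2^{k+1}$. Let $u_k$ be an extension of $u|_{F_k}$ to $X$ with the same constant (McShane's extension). Then $v_k=u_{k+1}-u_k$ vanishes on $F_k$ and has Hölder constant at most $6\cdot2^k$.

Take a Whitney cover of $\Omega_k$ [HKST, §4.1]. It consists of boundedly overlapping balls $B_{k,i}\subset\Omega_k$ whose radii $r_{k,i}$ are comparable to the distances from their centres to $F_k$. It carries a subordinate partition of unity $\eta_{k,i}$ on $\Omega_k$ with $\operatorname{Lip}\eta_{k,i}\lesssim1/r_{k,i}$.

On $B_{k,i}$ we have $|v_k|\lesssim2^kr_{k,i}^s$. Also $|\eta_{k,i}(x)-\eta_{k,i}(y)|\lesssim(d(x,y)/r_{k,i})^s$. Hence $\eta_{k,i}v_k$ is an atom of size $C2^k$ on $B_{k,i}$, and
$$\sum_{k,i}2^{kp}\mu(B_{k,i})\lesssim\sum_k2^{kp}\mu(\Omega_k)\lesssim\|g\|_p^p.$$

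The union of the $F_k$ has full measure. Let $x,y\in F_{k_0}$. The atoms with $k\ge k_0$ vanish at $x$ and $y$. For each $k<k_0$, the absolute values of the differences sum to $O(2^kd(x,y)^s)$. The sum over $k\ge-N$ equals $u(x)-u(y)-(u_{-N}(x)-u_{-N}(y))$, which tends to $u(x)-u(y)$. ∎

**Lemma 2.4.** *Let $p\le1$. Suppose that for every atom $b$ of size $\lambda$ on $B$ there is a distribution $\tilde b$ with $T\tilde b=b$ a.e. and $\|G\tilde b\|_p^p\lesssim\lambda^p\mu(B)$. Then (2) holds.*

*Proof.* Lemma 2.1 gives one inequality. For the other, decompose $u$ by Lemma 2.3 and apply Lemma 2.2 to the $\tilde b_j$. We obtain $f$ with $\|Gf\|_p\lesssim\|u\|_{s,p}$ and $Tf-u$ constant a.e. Subtracting this constant from $f$ does not change $Gf$. ∎

## 3. The endpoint

### 3.1 The pinned function is a gradient

**Proposition 3.1.** *Let $f$ be a distribution or a function integrable on balls. If $Tf(x)$ and $Tf(y)$ exist, then*
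$$|Tf(x)-Tf(y)|\lesssim d(x,y)^s\big(G^\bullet f(x)+G^\bullet f(y)\big).$$

*Proof.* There is a fixed $\varepsilon\in(0,\frac12)$ such that every ball $B(x,t)$ contains a ball of radius $\varepsilon t$ missing any two prescribed points $z,z'$. Indeed, if $B(z,\varepsilon t)$ meets $B(x,t/2)$, its measure is at most $C\varepsilon^\kappa V(x,t/2)$. So for small $\varepsilon$ we can choose the centre in $B(x,t/2)\setminus(B(z,\varepsilon t)\cup B(z',\varepsilon t))$.

Let $h>G^\bullet f(x)$. For each dyadic $t$ choose $z_t$ for which the inner supremum in the definition of $G^\bullet f(x)$ is at most $ht^s$. Call a ball *good for $(x,t)$* if it lies in $B(x,t)\setminus\{z_t\}$ and has radius $\varepsilon t$ or $\varepsilon t/2$.

If $S,S'$ are good, then $\psi_S-\psi_{S'}$ is adapted to $(x,t)$, has mean zero, and vanishes at $z_t$ and outside $B(x,t)$. Therefore
$$|\langle f,\psi_S-\psi_{S'}\rangle|\lesssim ht^s.$$

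Choose $S_t\subset B(x,t/2)$ of radius $\varepsilon t/2$ missing $z_t$ and $z_{t/2}$. It is good for both $(x,t)$ and $(x,t/2)$, and $\langle f,\psi_{S_t}\rangle\to Tf(x)$ as $t\to0$. Telescoping gives
$$|\langle f,\psi_S\rangle-Tf(x)|\lesssim ht^s\qquad\text{for every }S\text{ good for }(x,t).$$

Do the same at $y$, and take a dyadic $t$ with $2d(x,y)\le t<4d(x,y)$. The ball $B(x,t/2)$ lies in $B(y,t)$, so it contains a ball that is good for both $(x,t)$ and $(y,t)$. The proposition follows. ∎

### 3.2 Approximating a discrete measure by one point

In Sections 3.2 and 3.3 let $p=Q/(Q+s)$. Then $w(B)=(\mu(B)/r_B^Q)^{1-p}$. Hence
$$w(B)\lesssim w(B')\qquad\text{if }B'\cap B\ne\emptyset\text{ and }r_{B'}\le r_B.\tag{8}$$

We use the adjacent dyadic systems of Hytönen and Kairema [HK, §4]. There are $\delta\in(0,1)$ and finitely many systems $\mathcal D=\bigsqcup_{k\in\mathbb Z}\mathcal D_k$ with the following properties.

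- Each $\mathcal D_k$ is a countable Borel partition of $X$. Each cube $P\in\mathcal D_k$ is the union of finitely many *children* in $\mathcal D_{k+1}$.
- With $r_P=\delta^k$, the cube $P$ contains a ball of radius $cr_P$ and lies in a ball of radius $Cr_P$.
- Every ball of radius $r$ lies in a cube $P$ of one of the systems with $r\le r_P\le Cr$.

Cubes of different generations are regarded as different. Put $w(P)=\mu(P)^{1-p}r_P^{-sp}$.

The next lemma is the key estimate.

**Lemma 3.2.** *Let $B_j=B(x_j,r_j)$ and $M_j\ge0$ satisfy $E:=\sum_jM_j^pw(B_j)<\infty$. For $P\in\mathcal D$ put*
$$J(P)=\{j:x_j\in P,\ r_j\le r_P\},\qquad \beta(P)=\inf_{z\in X}\sum_{j\in J(P)}M_j\,\frac{r_j+d(x_j,z)}{r_P}.$$
*Then $\sum_{P\in\mathcal D}w(P)\beta(P)^p\lesssim E$.*

*Proof.* Let $W(P)$ be the supremum of $w$ over $P$ and its ancestors. By (8), $W(P)\approx w(P)$. Also $W(P)\le W(P')$ for every child $P'$ of $P$.

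Put $\nu(P)=\sum_{j\in J(P)}M_j$. By (8) and $p<1$,
$$E_k:=\sum_{P\in\mathcal D_k}W(P)\nu(P)^p\lesssim E\qquad\text{uniformly in }k.$$
Let $P^*$ be a child of $P$ on which $\nu$ is largest. Define
$$\sigma(P)=\sum_{\text{children }P'\ne P^*}\nu(P')^p,\qquad \iota(P)=\sum_{j\in J(P),\ r_j>\delta r_P}M_j^p.$$
Each $j$ occurs in exactly one sum $\iota(P)$, and for that cube $W(P)\approx w(B_j)$. Thus $\sum_PW(P)\iota(P)\lesssim E$.

*Step 1: the mass outside the heaviest child.* By concavity, $(a+b)^p\le a^p+pb^p$ for $a\ge b\ge0$. Starting from $\nu(P^*)$ and adding the other children one at a time, we get
$$\nu(P)^p\le\nu(P^*)^p+p\,\sigma(P)+\iota(P).$$
Equivalently,
$$(1-p)\sigma(P)\le\sum_{\text{children }P'}\nu(P')^p-\nu(P)^p+\iota(P).$$
Multiply by $W(P)$, use $W(P)\le W(P')$, and sum over $\mathcal D_k$:
$$(1-p)\sum_{P\in\mathcal D_k}W(P)\sigma(P)\le E_{k+1}-E_k+\sum_{P\in\mathcal D_k}W(P)\iota(P).$$
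The sum over $k$ telescopes, so $\sum_PW(P)\sigma(P)\lesssim E$. The quantity $\tau(P):=\nu(P)-\nu(P^*)$ satisfies $\tau(P)^p\le\sigma(P)+\iota(P)$. Therefore
$$\sum_PW(P)\tau(P)^p\lesssim E.\tag{9}$$

*Step 2: the choice of $z$.* Put $P_0=P$ and $P_{i+1}=P_i^*$, and take $z\in P_N$. For $i\le N$ and $j\in J(P_i)$ we have $r_j+d(x_j,z)\lesssim\delta^ir_P$. Hence
$$\beta(P)\lesssim\sum_{i<N}\delta^i\tau(P_i)+\delta^N\nu(P).$$
Let $N\to\infty$. For fixed $i$ the map $P\mapsto P_i$ is injective, and $w(P)\le W(P_i)$. So (9) gives
$$\sum_Pw(P)\beta(P)^p\lesssim\sum_{i\ge0}\delta^{ip}\sum_PW(P_i)\tau(P_i)^p\lesssim E.\qquad∎$$

### 3.3 Proof of Theorem B

Proposition 3.1 and Lebesgue's differentiation theorem give $\|u\|_{s,p}\lesssim\|G^\bullet u\|_p$ for every exponent. Above the endpoint, the converse follows from $G^\bullet\le G$ and Theorem KYZ.

Let $p=Q/(Q+s)$ and $u\in\dot M^{s,p}$. Take the atoms of Lemma 2.3, with $B_j=B(x_j,r_j)$, and put $M_j=\lambda_jr_j^s\mu(B_j)$. By (6),
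$$E=\sum_jM_j^pw(B_j)=\sum_j\lambda_j^p\mu(B_j)\lesssim\|u\|_{s,p}^p.$$

Fix $B=B(x,t)$ with $t$ dyadic. Among the indices $j$ for which $B_j$ meets $B$, call $j$ *large* if $r_j>t$ and *small* otherwise.

For large $j$ we have $x\in2B_j$ and $\mu(B_j)\gtrsim\mu(B)$. Hence $\sum_{\rm large}\lambda_j^p<\infty$, and so $\sum_{\rm large}\lambda_j<\infty$. Similarly, (8) gives $\sum_{\rm small}M_j<\infty$. By Lemma 2.3 there is therefore a constant $c$ such that
$$u=c+\sum_{\rm large}(b_j-b_j(x))+\sum_{\rm small}b_j\qquad\text{a.e. on }B,$$
with absolute convergence in $L^1(B)$. In particular $u\in L^1(B)$.

Choose a cube $P\supset B(x,2t)$ with $t\le r_P\lesssim t$. All small indices lie in $J(P)$. Suppose $\phi\in\mathcal A(x,t)$ vanishes outside $B$ and at $z$. By (3),
$$|\phi(y)|=|\phi(y)-\phi(z)|\lesssim\frac{r_j+d(x_j,z)}{r_P\,\mu(P)}\qquad(y\in B_j).$$
Since $\int\phi=0$ and $\|\phi\|_1\lesssim1$,
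$$\Big|\int u\phi\,d\mu\Big|\lesssim t^s\sum_{\rm large}\lambda_j+\frac1{\mu(P)}\sum_{j\in J(P)}M_j\frac{r_j+d(x_j,z)}{r_P}.$$
Take the supremum over $\phi$, the infimum over $z$, and the supremum over $t$. This gives
$$G^\bullet u\lesssim\sum_j\lambda_j1_{2B_j}+\sum_P\frac{\beta(P)}{r_P^s\,\mu(P)}1_P,$$
where $P$ runs over the finitely many systems. Since $p<1$, Lemma 3.2 yields
$$\|G^\bullet u\|_p^p\lesssim\sum_j\lambda_j^p\mu(B_j)+\sum_Pw(P)\beta(P)^p\lesssim\|u\|_{s,p}^p.\qquad∎$$

## 4. Proof of Theorem C

In this section $0<p<1$. Fix $A\ge2$ such that $V(x,Ar)\ge4V(x,r)$ for all $x$ and $r$. Given a ball $B$, we write $r=r_B$ and $\varrho=d(x,x_B)$.

### 4.1 The restrictions on $p$

**Lemma 4.1.** *Let $\alpha>0$. Suppose that, uniformly over all balls $B$,*
$$\int_{\varrho\ge Ar}\big(\varrho^\alpha V(x_B,\varrho)\big)^{-p}\,d\mu(x)\lesssim\mu(B)^{1-p}r^{-\alpha p}.$$
*Then $p>Q_\mu/(Q_\mu+\alpha)$.*

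*Proof.* Put $a_i=V(x_B,A^ir)^{1-p}(A^ir)^{-\alpha p}$. The annulus $A^ir\le\varrho<A^{i+1}r$ contributes at least $ca_i$ to the integral. Applying the hypothesis to $A^kB$ gives $\sum_{i>k}a_i\le C_1a_k$.

It follows that the tails $\sum_{i\ge k}a_i$ decrease at least by the factor $\theta=C_1/(1+C_1)$ at each step. So $a_k\le(1+C_1)\theta^ka_0$, that is,
$$V(x_B,A^kr)\lesssim(\theta A^{\alpha p})^{k/(1-p)}V(x_B,r).$$
Thus some $Q<\alpha p/(1-p)$ is admissible, which is the assertion. ∎

**Proof of (a).** Sufficiency is Theorem KYZ. For necessity, let $\varrho\ge Ar$ and apply (4) at $x$ with $f=\psi_B$ and $\psi=\psi_{B(x_B,\varrho)}$. We have $\psi_B(x)=0$, and $\psi\ge1/V(x_B,\varrho)$ on $B$. Hence
$$G\psi_B(x)\gtrsim\big(\varrho^sV(x_B,\varrho)\big)^{-1}.$$
Now use (7) and Lemma 4.1 with $\alpha=s$. ∎

**Formula (2) implies $p>Q_\mu/(Q_\mu+s+1)$.** By (2) and (7), for each $B$ there is $f$ with $Tf=\psi_B$ a.e. and $\|Gf\|_p^p\lesssim w(B)$. The sets $\frac12B$ and $AB\setminus B$ have measure comparable to $\mu(B)$. So they contain points $y$ and $y'$, respectively, at which $Tf=\psi_B$ and $Gf\lesssim r^{-s}/\mu(B)$.

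We have $\psi_B(y)\ge1/\mu(B)$ and $\psi_B(y')=0$. By (4), for a small $\varepsilon$ independent of $B$, the function $\phi=\psi_{B(y,\varepsilon r)}-\psi_{B(y',\varepsilon r)}$ satisfies $\langle f,\phi\rangle\ge1/(2\mu(B))$.

For $\varrho\ge Ar$, the mean-zero function $\frac{r\mu(B)}{\varrho V(x_B,\varrho)}\phi$ is adapted to $(x,\varrho)$, with a uniform constant. Hence
$$Gf(x)\gtrsim r\big(\varrho^{s+1}V(x_B,\varrho)\big)^{-1}.$$
Apply Lemma 4.1 with $\alpha=s+1$. ∎

### 4.2 Necessity of (S)

By (7), the necessity of (S) follows from the next proposition, which holds in both settings.

**Proposition 4.2.** *For every $C_0\ge1$ there is $K$ with the following property. If $Tf=\psi_B$ a.e. and $\|Gf\|_p^p<C_0w(B)$, then some $K$-neighbour $B'$ of $B$ has $w(B')\le\frac12w(B)$.*

*Proof.* Take a measurable $h\ge Gf$ with $\int h^p\le C_0w(B)$. Set $h=\infty$ on the null set where $Tf=\psi_B$ fails. For a set $S$ of positive finite measure put
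$$e(S)=\mu(S)\inf_Sh^p\le\int_Sh^p\,d\mu .$$
Let $N>2C_0$ be a large integer and $\eta=2C_0/N$. We use the following observation twice.

> $(*)$ If $\mu(S_{i+1})\le\frac14\mu(S_i)$ for $1\le i<N$, then $e(S_i)\le\eta w(B)$ for some $i$.

Indeed, the sets $S_i\setminus\bigcup_{k>i}S_k$ are disjoint and have measure at least $\frac23\mu(S_i)$. So $\sum_ie(S_i)\le\frac32C_0w(B)$.

Suppose that $w(B')>\frac12w(B)$ for all $K$-neighbours $B'$ of $B$, where $K$ is chosen below. The implicit constants in this proof do not depend on $N$ or $K$.

*A large scale.* Apply $(*)$ to the sets $A^iB\setminus B$, $1\le i\le N$, in reverse order. We obtain a ball $B_1=A^iB$ with $e(B_1\setminus B)\le\eta w(B)$. At points of $B_1\setminus B$ where $h<\infty$ we have $Tf=0$. So (4) gives
$$|\langle f,\chi_{B_1}\rangle|\lesssim r_{B_1}^s\mu(B_1)\inf_{B_1\setminus B}h\lesssim\Big(\frac{e(B_1\setminus B)}{w(B_1)}\Big)^{1/p}\lesssim\eta^{1/p},\tag{10}$$
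provided $K\ge A^N$.

*A small scale.* For $t\le r$ take a maximal $t/2$-separated set $Y\subset X$. Let $\mathcal B_t$ be the finite, boundedly overlapping family of those balls $B(y,t)$, $y\in Y$, that meet $B_1$. Each $S\in\mathcal B_t$ satisfies
$$\big(t/(A^Nr)\big)^Q\lesssim\mu(S)/\mu(B_1)\lesssim(t/r)^\kappa .$$
So we can choose $\eta r=t_1>\dots>t_N$ such that every ball of $\mathcal B_{t_{i+1}}$ has at most one quarter of the measure of every ball of $\mathcal B_{t_i}$. The ratios $t_i/r$ can be taken independent of $B$ and $f$.

Put $K=\max\{2A^N,r/t_N\}$. Then all these balls are $K$-neighbours of $B$. Apply $(*)$ to balls maximizing $e$ in each family. We obtain $t\le\eta r$ such that $e(S)\le\eta w(B)$ for all $S\in\mathcal B_t$.

For $S\in\mathcal B_t$ put $\zeta_S=\chi_{B_1}\chi_S/\sum_{y\in Y}\chi_{B(y,t)}$. The denominator is at least $1$, and $\sum_S\zeta_S=\chi_{B_1}$. Moreover $\zeta_S/\mu(S)$ is adapted to $(x,t)$ for every $x\in S$. By (4),
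$$|\langle f-\psi_B,\zeta_S\rangle|\lesssim t^s\mu(S)\inf_Sh+\mu(S)\operatorname{osc}_S\psi_B .$$
The first term equals $(e(S)/w(S))^{1/p}$, which is at most $(2e(S)/w(B))^{1/p}$. The second terms sum to $O(t/r)$.

Since $\sum_Se(S)\lesssim C_0w(B)$ and $\int\psi_B\chi_{B_1}=1$, we get
$$|\langle f,\chi_{B_1}\rangle-1|\lesssim C_0\eta^{1/p-1}+\eta .$$
For $N$ large in terms of $C_0$, this contradicts (10). ∎

### 4.3 Sufficiency in (b)

Assume (S), and choose an admissible $Q$ with $Q(1-p)<(s+1)p$.

First let $b$ be a *mean-zero* atom of size $\lambda$ on $B$. For $\phi\in\mathcal A(x,t)$,
$$\Big|\int b\phi\,d\mu\Big|\le\lambda\int d(x,y)^sD(y)\,d\mu(y)\lesssim\lambda t^s,$$
so $Gb\lesssim\lambda$ everywhere. If $\varrho\ge2r$, then
$$\Big|\int b\phi\,d\mu\Big|=\Big|\int b\,(\phi-\phi(x_B))\,d\mu\Big|\lesssim\lambda r^s\mu(B)\,\frac r\varrho\,\frac{(t/\varrho)^s}{V(x_B,\varrho)}.$$
Summing over dyadic annuli gives
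$$\|Gb\|_p^p\lesssim\lambda^p\mu(B)\sum_{i\ge0}2^{i(Q(1-p)-(s+1)p)}\lesssim\lambda^p\mu(B).\tag{11}$$

Now let $b$ be any atom of size $\lambda$ on $B$, and put $a=\int b$. Use (S) to choose balls $B^0=B,B^1,B^2,\dots$, each a $K$-neighbour of the previous one, with $w(B^i)\le2^{-i}w(B)$. Consider the functions
$$b-a\psi_{B^0},\qquad a(\psi_{B^i}-\psi_{B^{i+1}})\quad(i\ge0).$$
The first is a mean-zero atom of size $C\lambda$ on $B$. The others are mean-zero atoms of size $C_K|a|r_{B^i}^{-s}/\mu(B^i)$ on $2KB^i$. By (11), (6) and Lemma 2.2, they give a distribution $\tilde b$ with
$$\|G\tilde b\|_p^p\lesssim\lambda^p\mu(B)+|a|^p\sum_iw(B^i)\lesssim\lambda^p\mu(B).$$
Outside a null set,
$$T\tilde b(x)-T\tilde b(y)=b(x)-b(y)-a\lim_i\big(\psi_{B^i}(x)-\psi_{B^i}(y)\big).$$
By (7), the $\psi_{B^i}$ have gradients $g_i$ with $\sum_i\|g_i\|_p^p<\infty$. Hence $g_i\to0$ a.e., and the limit vanishes for $x,y$ outside a null set. After subtracting a constant from $\tilde b$ we have $T\tilde b=b$ a.e. Lemma 2.4 gives (2), and Theorem C is proved. ∎

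## 5. The Euclidean case

### 5.1 Proof of Theorem A

Proposition 3.1 gives $\|u\|_{s,p}\lesssim\|G^\bullet f\|_p\le\|Gf\|_p$ whenever $Tf=u$ a.e. It remains to prove the upper bounds and the two negative assertions.

**The case $p>p_c$.** Take $f=u$ and use Theorem KYZ.

**The case $p=p_c$.** Here $w$ is constant. By (6), the atoms of Lemma 2.3 satisfy $\sum_j\|b_j\|_1<\infty$. So $u$ is a constant plus an $L^1$ function, and is therefore tempered. Take $f=u$ and use Theorem B.

Because $w$ is constant, Proposition 4.2 shows that $\psi_B$ is not of the form $Tf$ with $\|Gf\|_p<\infty$. Thus (2) fails.

**The case $p<p_c$.** By (7), the function $\sum_{j\ge0}\psi_{B(0,2^{-j})}$ belongs to $\dot M^{s,p}$. It is not locally integrable, so the infimum cannot be dispensed with.

To prove (2), we verify the hypothesis of Lemma 2.4. The estimates below hold for all $t>0$. So by translation and scaling we may assume that $b$ has size $1$ on $B(0,1)$.

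Fix a finite set $Z\subset B(0,1)$ such that the evaluations at its points form a basis of the dual of the space of polynomials of degree less than $L$. Let $(\pi_z)_{z\in Z}$ be the dual basis of polynomials, and put
$$\tilde b=b-\sum_{z\in Z}\Big(\int b\,\pi_z\Big)\delta_z .$$
This measure has total variation $O(1)$ and annihilates all polynomials of degree less than $L$. Also $T\tilde b=b$ outside $Z$.

Let $\phi$ be as in (E). Since $m>n+s$,
$$t^{-s}|\phi_t*b(x)|\le\int|\phi(y)||y|^s\,dy\lesssim1,\qquad t^{-s}|\phi_t(x-z)|\le|x-z|^{-n-s}.$$
For $|x|>2$, use the size of $\phi$ when $t\le1$ and Taylor's formula when $t>1$. This gives
$$t^{-s}|\phi_t*\tilde b(x)|\lesssim t^{-n-s}\min\{1,t^{-L}\}\Big(1+\frac{|x|}t\Big)^{-m}\le t^{\gamma-n-s}\min\{1,t^{-L}\}\,|x|^{-\gamma}\le|x|^{-\gamma},$$
because $\gamma\le m$ and $0\le\gamma-n-s\le L$. Consequently
$$G\tilde b(x)\lesssim1_{\{|x|\le2\}}\sum_{z\in Z}|x-z|^{-n-s}+1_{\{|x|>2\}}|x|^{-\gamma}.$$
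The right side lies in $L^p$, since $(n+s)p<n<\gamma p$. Lemma 2.4 now gives (2). The formula with $G^\bullet$ follows because $G^\bullet\le G$. ∎

### 5.2 Proof of Corollary D

Let $p\le p_c$, and take $L$ and $m$ large. By Theorem A, it suffices to identify the grand space with $\dot H^{1,p}$ or $\dot F^s_{p,\infty}$.

**The case $s=1$.** If $\varphi\in C_c^\infty$ and $\int\varphi=1$, then
$$\sup_{t>0}|\varphi_t*\partial_jf|=\sup_{t>0}t^{-1}|(\partial_j\varphi)_t*f|\lesssim Gf.$$
So $\|\nabla f\|_{H^p}\lesssim\|Gf\|_p$.

Conversely, by [KYZ1, Lemma 2.4], each $\phi$ in (E) can be written as $\sum_j\partial_j\phi^j$, where $\phi^j\in\mathcal S$ and $|\partial^\alpha\phi^j(y)|\lesssim(1+|y|)^{n-m}$ for $|\alpha|\le L$. Then $t^{-1}\phi_t*f=\sum_j(\phi^j)_t*\partial_jf$. For large $L$ and $m$, the Fefferman–Stein grand maximal characterization of $H^p$ [FS] gives $\|Gf\|_p\lesssim\|\nabla f\|_{H^p}$.

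**The case $s<1$.** Take $\varphi,\vartheta\in\mathcal S$ with Fourier supports in an annulus, such that $\varphi$ defines the quasi-norm
$$\|f\|_{\dot F^s_{p,\infty}}=\big\|\sup_j2^{js}|\varphi_{2^{-j}}*f|\big\|_p$$
and $\sum_j(\hat\vartheta\hat\varphi)(2^{-j}\xi)=1$ for $\xi\ne0$. Clearly $\|f\|_{\dot F^s_{p,\infty}}\lesssim\|Gf\|_p$.

For $f\in\dot F^s_{p,\infty}$, the realization $f_0=\sum_j\vartheta_{2^{-j}}*\varphi_{2^{-j}}*f$ converges in $\mathcal S'$, because $s<n/p$. Fix $a>n/p$. Peetre's maximal inequality [P] states that
$$f^*(x)=\sup_{j,y}\frac{2^{js}|\varphi_{2^{-j}}*f(x-y)|}{(1+2^j|y|)^a}\qquad\text{satisfies}\qquad\|f^*\|_p\lesssim\|f\|_{\dot F^s_{p,\infty}}.$$
Suppose $L\ge a+1$ and $m>n+a+1$. Apply Taylor's formula, using $\int\phi=0$ when $j\le k$ and the vanishing moments of $\vartheta$ when $j>k$. It gives
$$\int|\phi_{2^{-k}}*\vartheta_{2^{-j}}(y)|\,(1+2^j|y|)^a\,dy\lesssim\begin{cases}2^{-(k-j)},&j\le k,\\ 2^{-(j-k)(L-a)},&j>k.\end{cases}$$
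Hence $Gf_0\lesssim f^*\sum_{i\in\mathbb Z}2^{is-|i|}\lesssim f^*$.

Finally, suppose $Gf\in L^p$. Then the polynomial $f-f_0$ has $G(f-f_0)\in L^p$. A nonconstant polynomial has a derivative of positive order that is a nonzero constant, so its grand function is bounded below. Thus $f-f_0$ is constant. ∎

### 5.3 Two sharpness statements

**Condition (1) is necessary for (2).** If $f$ is not constant, choose a mean-zero $\phi\in C_c^\infty$ with $\langle f,\phi\rangle=1$. For large $|x|$ we have $c|x|^{-m}\phi\in\mathcal A(x,1)$, and $ct^{-n-L}\phi\in\mathcal A(x,t)$ for dyadic $t\approx|x|$. So $Gf(x)\gtrsim|x|^{-\gamma}$, which is not in $L^p$ if $\gamma\le n/p$.

**Below $p_c$, the distribution $f$ in (2) cannot be chosen linearly in $u$.** Let $\Phi$ be a bounded linear functional on $\dot M^{s,p}(\mathbb R^n)$ with $p<p_c$. We adapt the classical proof that $L^p$ has trivial dual for $p<1$.

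A partition of unity at a small scale $t$ splits a fixed atom $b$ into $O(t^{-n})$ atoms of size $O(t^{-s})$ on balls of radius comparable to $t$. Thus $|\Phi(b)|\lesssim t^{n/p-n-s}$, which tends to $0$ with $t$. The series in Lemma 2.3 converges in $\dot M^{s,p}$, since its tails have the gradients $\sum_{j>N}\lambda_j1_{B_j}$. Hence $\Phi=0$.

Now suppose $R:\dot M^{s,p}\to\mathcal S'$ is linear and $\|G(Ru)\|_p\lesssim\|u\|_{s,p}$. For every mean-zero $\phi\in\mathcal S$,
$$|\langle Ru,\phi\rangle|\le C_\phi\inf_{B(0,1)}G(Ru)\lesssim C_\phi\|u\|_{s,p}.$$
So $\langle Ru,\phi\rangle=0$, and $Ru$ is constant for every $u$.
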